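\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title{Large universal deformation rings from a unique involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bleher proved that the non-trivial double cover of a simple group with dihedral Sylow $2$-subgroups has a module of length $4$ or $5$ with scalar stable endomorphisms and universal deformation ring $W[[t]]/(2f(t))$. Her proof treats three families of quivers with relations taken from Erdmann's classification of tame blocks. We give a short proof that uses neither this classification nor any presentation of a block. In every case the module is the cokernel of one endomorphism of a projective indecomposable module. The key point is an identity for squares in the group algebra of a group with only one involution.
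\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $2$ and $W$ its ring of Witt vectors. Groups are finite, and modules are finitely generated left modules. A $kG$-module $V$ whose stable endomorphism ring $\sEnd_{kG}(V)$ is $k$ has a universal deformation ring $R(G,V)$ \cite[Prop.~2.1]{BC}.

Bleher and Chinburg \cite{BC} asked whether $R(G,V)$ is always a subquotient of the group ring over $W$ of a defect group. In characteristic $p\ge5$, de Smit and Rainone found counterexamples with $R(G,V)/pR(G,V)$ a power series ring in one variable (see the introduction of \cite{B}). Bleher \cite{B} found such examples in characteristics $2$ and $3$. Her main theorem is the following.

\begin{thm}[Bleher]\label{main}
Let $\Gb$ be a simple group with dihedral Sylow $2$-subgroups of order $2^d\ge4$, and let $G$ be a non-trivial double cover of $\Gb$. Then there is an indecomposable $kG$-module $V$ of composition length $4$ or $5$, which is a quotient of a projective indecomposable module, such that $\sEnd_{kG}(V)\cong k$ and $R(G,V)\cong W[[t]]/(2f(t))$ for some $f(t)\in W[[t]]$.
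\end{thm}

The proof in \cite{B} is the only earlier one known to me. It starts from quivers and relations for the principal block of $kG$, which come from Erdmann's classification of tame blocks \cite{E2}. There are three families. For each family it gives a module and a lift by matrices, and reads off $\sEnd$, $\Ext^1$ and $\Ext^2$ from the descriptions of the projective modules in \cite{B2}. It then transfers the result to $kG$ by Morita equivalence.

\subsection*{What is new}
We replace the classification of blocks and the three sets of computations by one elementary construction. It proves the following criterion, in which $\Gb$ need not be simple.

\begin{thm}\label{crit}
Let $G$ be a group with exactly one involution $z$, and put $\Gb=G/\langle z\rangle$. Let $S$ be a simple $k\Gb$-module, with projective covers $\Pb$ over $k\Gb$ and $P$ over $kG$. Suppose that for some integers $n\ge1$ and $r\ge2$ the module $\Pb$ has length $nr+1$ and has exactly $n+1$ composition factors isomorphic to $S$. If $n\ge2$, suppose also that $\Pb$ is uniserial.

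Then $P$ has a quotient $V$ of length $r+1$ such that $\sEnd_{kG}(V)\cong k$ and $R(G,V)\cong W[[t]]/(2f(t))$ for some $f(t)\in W[[t]]$.
\end{thm}

Theorem~\ref{crit} is proved in Section~\ref{s:crit}. In Section~\ref{s:main} we check its hypotheses, with $r=3$ or $4$, from the classical decomposition numbers of $\Gb$. No structural result on the blocks of $G$ or $\Gb$ is used beyond these numbers.

Two things are kept from \cite{B}. One is the use of the Gorenstein--Walter theorem to list the groups. The other is the final deduction of the shape of $R(G,V)$ from a lift over $k[[t]]$. As in \cite{B}, the series $f$ is not determined.

\subsection*{Two standard facts}
Suppose $\sEnd_{kG}(V)\cong k$, and put $h_i=\dim_k\Ext^i_{kG}(V,V)$.

\begin{itemize}
\item[(A)] $R(G,V)$ is a quotient of $W[[t_1,\dots,t_{h_1}]]$ by an ideal with at most $h_2$ generators. This is Mazur's obstruction theory \cite[\S1.6]{M}.

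\item[(B)] If $G$ has exactly one involution, then $h_2=h_1$. Indeed, a Sylow $2$-subgroup is then cyclic or generalized quaternion, so the $2$-primary Tate cohomology of $G$ has period dividing $4$ \cite[Thm.~1]{Sw}. For the self-dual module $X=\End_k(V)$ this gives
\[
H^2(G,X)\cong\widehat H^{-2}(G,X)=H_1(G,X)\cong H^1(G,X)^*.
\]
\end{itemize}

\section{Proof of Theorem \ref{crit}}\label{s:crit}

Let $J$ be the radical of $kG$, and put $\eps=1+z$. This element is central and $\eps^2=0$. The reduction map $kG\to k\Gb$, $x\mapsto\bar x$, has kernel $\eps kG$, and $\bar x\mapsto\eps x$ is an isomorphism of bimodules $k\Gb\to\eps kG$.

Write $P=kGe$ with $e$ a primitive idempotent, and put $E=ekGe$. The endomorphisms of $P$ are the right multiplications by elements of $E$. Inside $E$ we abbreviate $\eps e$ to $\eps$. We have
\[
\Pb=P/\eps P\cong\eps P,\qquad \soc\Pb\cong S,
\]
and $\Eb=E/\eps E=\bar e\,k\Gb\,\bar e$ has dimension $n+1$, the multiplicity of $S$ in $\Pb$.

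\subsection*{The module}
There is an element $v\in\Eb$ such that
\begin{equation}\label{v}
\Eb=k[v]/(v^{n+1}),\qquad \Pb v^n=\soc\Pb,\qquad \Pb/\Pb v\text{ has length }r.
\end{equation}
If $n=1$, take $v$ with image $\soc\Pb$. If $n\ge2$, take $v$ whose image is the largest proper submodule $J^s\Pb$ with top $S$. Then $J^i\Pb v=J^{i+s}\Pb$, so a non-zero layer $J^i\Pb/J^{i+1}\Pb$ is isomorphic to $S$ exactly when $s$ divides $i$. The socle $J^{nr}\Pb$ is the $(n+1)$st such layer, so $s=r$. In both cases $\Pb v^n=\soc\Pb$ and $v^{n+1}=0$, so $\bar e,v,\dots,v^n$ is a basis of $\Eb$.

Among the preimages of $v$ in $E$, choose one, $a$, for which $\rho=\dim_kPa$ is as large as possible. Define
\[
V=P/Pa.
\]
By \eqref{v}, $E=k[a]+\eps k[a]$. Thus $E$ is commutative of dimension $2n+2$, and $a$ is nilpotent. For every $\lambda$ in the infinite field $k$, the element $a+\lambda\eps$ is also a preimage of $v$. Regarding $a$ and $\eps$ as matrices acting on $P$, and $t$ as an indeterminate, we conclude that
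\begin{equation}\label{minors}
\text{all minors of size $\rho+1$ of $a+t\eps$ are zero.}
\end{equation}

\subsection*{Step 1: $a^{2n}\ne0$}
Let $\tau$ denote the coefficient of the identity, in $kG$ or in $k\Gb$. For $x=\sum x_gg\in kG$ we have
\begin{equation}\label{square}
\tau(x^2)=\sum_{g\in G}x_gx_{g^{-1}}=x_1^2+x_z^2=\tau(\bar x)^2,
\end{equation}
because the terms for $g$ and $g^{-1}$ cancel unless $g^2=1$.

Since $v^n\ne0$, there is $g\in\Gb$ with $0\ne\tau(gv^n)=\tau(\bar eg\bar e\cdot v^n)$. By \eqref{v}, $\bar eg\bar e\cdot v^n$ is a scalar multiple of $v^n$, so $\tau(v^n)\ne0$. Now \eqref{square} gives $\tau(a^{2n})=\tau(v^n)^2\ne0$.

\subsection*{Step 2: the ring $E/Ea$}
We claim that $E/Ea$ has basis $e,\eps$, and that there is $u\in E$ with
\begin{equation}\label{u}
ua=au=0,\qquad u\equiv\eps\pmod{Ea}.
\end{equation}

Suppose that $\eps=wa$ for some $w\in E$. Then $\bar wv=0$, so $\bar w\in kv^n\subseteq\soc\Pb$, and therefore $Jw\subseteq\eps P$. Hence $J\eps P=Jwa\subseteq\eps Pa$. This says that $J\Pb\subseteq\Pb v$, contradicting $r\ge2$. So $\eps\notin Ea$. Since $e$ and $\eps$ span $E/Ea$ and $\eps^2=0$, they form a basis.

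It follows that $\dim_kEa=2n$. By Step 1 and the nilpotence of $a$, the elements $a,a^2,\dots,a^{2n}$ are linearly independent, so they span $Ea$. Thus $\eps a=ba$ for some $b\in k[a]$. Put $u=\eps+b$, so that $ua=0$. As $a\neq0$, the element $u$ is not a unit. Hence $b$ has no constant term, which proves \eqref{u}.

\subsection*{Step 3: $\sEnd_{kG}(V)\cong k$ and $h_1\le1$}
Let $y\in V$ be the image of $e$. By Step 2, the space $eV=E/Ea$ has basis $y,\eps y$, and $uy=\eps y$.

An endomorphism of $V$ is determined by the image of $y$, which lies in $eV$. So $1$ and $\eps$ span $\End_{kG}(V)$. Since $au=0$, right multiplication by $u$ induces a map $V\to P$, and its composite with $P\to V$ is $\eps$. Thus $\eps$ factors through a projective module. The identity does not, because $V$ is a non-zero proper quotient of the indecomposable module $P$. Hence $\sEnd_{kG}(V)\cong k$.

The space $\Ext^1_{kG}(V,V)$ is a quotient of $\Hom_{kG}(Pa,V)$. A homomorphism $Pa\to V$ is determined by the image of $a$, which lies in $eV$ and is killed by $u$. Since $\dim_keV=2$ and $uy\ne0$, we get $h_1\le1$.

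\subsection*{Step 4: $V$ has length $r+1$}
The quotient $V/\eps V=\Pb/\Pb v$ has length $r$. The submodule $\eps V\cong\eps P/(\eps P\cap Pa)$ is a quotient of $\Pb$, and it is non-zero by Step 2. We must show that it is simple.

Let $n=1$. Taking coefficients of $t^{\rho+1}$ in \eqref{minors} gives $\dim_k\eps P\le\rho$. Hence
\[
\dim_kV\le\dim_k\Pb=\dim_k(V/\eps V)+\dim_kS,
\]
and so $\eps V\cong S$.

Let $n\ge2$. Every submodule $X$ of the uniserial module $\eps P\cong\Pb$ satisfies $Xa=J^rX$. By \eqref{v}, both $M=JPa^n$ and $N=Pa^{n+1}$ lie in $\eps P$. We have $JN=Ma=J^rM$, so Step 1 gives
\[
0\ne Pa^{2n}=Na^{n-1}=J^{(n-1)r}N=J^{nr-1}M.
\]
Thus $M\subseteq\eps P\cap Pa$ has length at least $nr$. As $\eps P$ has length $nr+1$, the module $\eps V$ is simple.

\subsection*{Step 5: the deformation ring}
Consider the $k[[t]]G$-module
\[
L=P[[t]]\big/P[[t]](a+t\eps).
\]
We have $L/tL=V$, so $L$ is generated over $k[[t]]$ by $\dim_kV$ elements. By \eqref{minors}, its rank is at least $\dim_kP-\rho=\dim_kV$. Hence $L$ is free over $k[[t]]$, and is a lift of $V$.

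Now let $a\in kG$ act on the left. It kills $V$, because $aV=a(eV)$ and $E$ is commutative. But if $\tilde y\in L$ is the image of $e$, then $a\tilde y=t\eps\tilde y$. This is not in $t^2L$, since $L$ is free and $\eps y\ne0$. So $L/t^2L$ is a non-trivial lift over $k[t]/(t^2)$. The homomorphism $R(G,V)\to k[[t]]$ defined by $L$ is therefore surjective.

By (A) this forces $h_1\geq1$. Hence $h_1=h_2=1$ by Step 3 and (B), and (A) gives $R(G,V)\cong W[[t]]/(F)$ for a single power series $F$. The surjection $W[[t]]\to R(G,V)\to k[[t]]$ induces a surjective endomorphism of the Noetherian ring $k[[t]]$, which must be injective. Hence $F\in2W[[t]]$. \qed

\section{Proof of Theorem \ref{main}}\label{s:main}

By Gorenstein and Walter \cite{GW}, $\Gb$ is $A_7$ or $\mathrm{PSL}_2(q)$ with $q\ge5$ odd. By Schur \cite{S1,S2}, its non-trivial double cover is unique, so $G$ is $2.A_7$ or $\mathrm{SL}_2(q)$. Each of these has exactly one involution: the only involution of $\mathrm{SL}_2(q)$ is $-1$, and the involutions of $A_7$ are double transpositions, which lift to elements of order $4$.

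A non-zero quotient of $P$ has simple top and so is indecomposable. It therefore suffices to satisfy the hypotheses of Theorem~\ref{crit} with $r=3$ or $4$.

We use the $2$-modular decomposition numbers of the principal block of $\Gb$; see \cite{Bu} or \cite[Ch.~9]{Bo} for $\mathrm{PSL}_2(q)$, and \cite{JLPW} for $A_7$. In each case we name a simple module $S$ and list all ordinary irreducible characters whose reduction contains $S$. The multiplicity of $S$ is always $1$. So by Brauer reciprocity, the sum of these reductions is the class $[\Pb]$ in the Grothendieck group.

\begin{enumerate}
\item[(a)] $\Gb=\mathrm{PSL}_2(q)$ with $q\equiv3\pmod4$. Take $S=k$. The characters are the trivial character and the Steinberg character. The latter reduces to $k+S_1+S_2$, with $S_1,S_2$ simple of dimension $(q-1)/2$. So $[\Pb]=2S+S_1+S_2$, and $(n,r)=(1,3)$.

\item[(b)] $\Gb=A_7$. Take $S$ of dimension $20$. The characters have degrees $21$ and $35$. They reduce to $k+S$ and $k+S+S'$, with $S'$ simple of dimension $14$. So $[\Pb]=2S+S'+2k$, and $(n,r)=(1,4)$.

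\item[(c)] $\Gb=\mathrm{PSL}_2(q)$ with $q\equiv1\pmod4$. Put $n=2^{d-2}$, so that $4n$ is the $2$-part of $q-1$. Let $S,S'$ be the two simple modules of dimension $(q-1)/2$. The characters are one of degree $(q+1)/2$, reducing to $k+S$; the Steinberg character, reducing to $k+S+S'$; and $n-1$ characters of degree $q+1$, each reducing to $2k+S+S'$. So $[\Pb]=(n+1)S+nS'+2n\,k$. The length is $4n+1$, and $r=4$.
\end{enumerate}

It remains to show that $\Pb$ is uniserial in case (c). This is known \cite{E1}, but it has the following direct proof.

Let $U\le\Gb$ be the group of upper unitriangular matrices, of odd order $q$, and let $\pi=\sum_{g\in U}g$ be the idempotent that projects onto $U$-fixed vectors. As $\Gb$ is simple, $U$ acts non-trivially on $S$ and on $S'$. The diagonal subgroup permutes the non-trivial characters of $U$ in orbits of size $(q-1)/2$, which is the dimension of $S$ and $S'$. Hence $\pi S=\pi S'=0$. In particular, $\pi\Pb\subseteq J\Pb$.

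Let $I$ be the augmentation ideal of $k\Gb$. Both $\pi I$ and $I\pi$ annihilate $k$, $S$ and $S'$, so they map each submodule $X$ of $\Pb$ into $JX$. Also $I=I^2$, because $\Gb$ is perfect. Let $c\in\Gb$ be a diagonal element of order $2n$. It commutes with $\pi$, so
\[
(c-1)\pi\in\pi I\pi=(\pi I)(I\pi).
\]
Thus $(c-1)\pi$ maps each submodule $X$ of $\Pb$ into $J^2X$.

The space $\pi\Pb$ is non-zero, since $k$ is a composition factor of $\Pb$. It is a direct summand of the restriction of $\Pb$ to the $2$-group $\langle c\rangle$, so it is free over $k\langle c\rangle$. Therefore
\[
0\ne(c-1)^{2n-1}\pi\Pb\subseteq J^{2(2n-1)+1}\Pb=J^{4n-1}\Pb.
\]
So $J^{4n-1}\Pb$ contains a non-zero $U$-fixed vector, while $\soc\Pb\cong S$ does not. Hence $J^{4n}\Pb\ne0$. Since $\Pb$ has length $4n+1$, all its radical layers are simple, and $\Pb$ is uniserial.

Theorem~\ref{crit} now gives the required module. It has length $4$ in case (a), and length $5$ in cases (b) and (c). \qed

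\subsection*{Attribution}
The idea behind \eqref{square}, that of evaluating the symmetrizing form on $p$th powers, goes back to K\"ulshammer. See \cite{HHKM} for its connection with Cartan invariants.

\end{document}
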